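\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{On the number of solutions to the fully nonlinear\\
Yamabe problem on $S^1\times S^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We study the question of how many solutions the fully nonlinear Yamabe problem
\begin{equation}\label{main}
f(\lambda(A_g))=1,\qquad \lambda(A_g)\in\Gamma,\qquad g=e^{2s}g_0,
\end{equation}
has on the manifold $M_L=(\mathbb R/L\mathbb Z)\times S^{n-1}$, $n\ge3$, with the
product metric $g_0=dt^2+d\theta^2$. Here $s\in C^2(M_L)$, and $\lambda(A_g)$ is the
vector of eigenvalues, with respect to $g$, of the Schouten tensor
$A_g=\frac1{n-2}\bigl({\rm Ric}_g-\frac{{\rm Scal}_g}{2(n-1)}\,g\bigr)$.

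The assumptions on $(f,\Gamma)$ are the usual ones. Let $\sigma_k$ be the elementary
symmetric polynomials, $\sigma_0=1$, and
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The set $\Gamma$ is an open convex
symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. The function
$f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is symmetric and homogeneous of degree
one, $f>0$ and $\partial_if>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$. The basic
example is
\begin{equation}\label{quot}
f=\Bigl(\frac{S_k}{S_l}\Bigr)^{\frac1{k-l}},\qquad
S_j={\binom nj}^{-1}\sigma_j,\qquad \Gamma=\Gamma_k,\qquad 0\le l<k\le n.
\end{equation}
For $l=0$ it gives the $\sigma_k$-Yamabe problem, and for $k=1$ the classical one.

Put $e=(1,\dots,1)$, $e_1=(1,0,\dots,0)$, $y_*=\sup\{y:\ e-ye_1\in\Gamma\}\le n$, and
$$
\rho(y)=f(e-ye_1),\qquad h(y)=-\frac{\rho'(y)}{\rho(y)}>0,\qquad y<y_*.
$$
Since $\lambda(A_{g_0})=\frac12(e-2e_1)$, problem (\ref{main}) has a constant solution
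$s$ exactly when $y_*>2$. We will see that otherwise it has no solutions at all. For
$y_*>2$ the constant solution first becomes degenerate when $L$ reaches the value
$$
T_0=2\pi\sqrt{h(2)},
$$
so one may expect it to be the only solution for $L\le T_0$. We prove this, and find
all solutions for all $L$, under the condition
\begin{equation}\label{cond}
\text{the function $h^{-1/2}$ is concave on $(0,y_*)$.}
\end{equation}
Namely, \emph{up to translations in $t$, problem (\ref{main}) has exactly
$\lceil L/T_0\rceil$ solutions}. In the case (\ref{quot}) with $k<\frac n2$ we have
\begin{equation}\label{T0quot}
y_*=\frac nk,\qquad h(y)=\frac n{(n-ky)(n-ly)},\qquad
T_0=2\pi\sqrt{\frac n{(n-2k)(n-2l)}}\,.
\end{equation}
In particular, the product metric is the only metric of constant positive
$\sigma_k$-curvature in its conformal class, up to scaling and within $\Gamma_k$, if
and only if $L\le 2\pi/\sqrt{n-2k}$.

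We also compute the Morse index and the nullity of every solution (Section 4), and we
find the sharp constants and all extremals in the Guan--Wang inequalities on $M_L$
(Section 5). Finally, in Section 6 we show that (\ref{cond}) cannot be replaced by the
customary assumption that $f$ is concave: in that class the number of solutions with
$L<T_0$ can be arbitrarily large.\medskip

Condition (\ref{cond}) holds for the standard operators. It is equivalent to
$2hh''\ge3h'^2$, so by the Cauchy--Schwarz inequality it is satisfied whenever
\begin{equation}\label{repr}
h(y)=\int\limits_{[y_*,\infty)}\frac{d\varsigma(\tau)}{(\tau-y)^2}
\end{equation}
with a nonnegative measure $\varsigma$. This covers the following cases.
\begin{enumerate}
\item The quotients (\ref{quot}). Here $d\varsigma=\frac{d\tau}{k-l}$ on
$(\frac nk,\frac nl)$, where $\frac n0=\infty$.
\item $f=P^{1/d}$, where $P$ is a symmetric homogeneous polynomial of degree $d$,
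hyperbolic with respect to $e$, whose G\aa rding cone $\Gamma$ contains $\Gamma_n$, see
\cite{G}. Indeed, hyperbolicity and $e_1\in\overline\Gamma$ give
$P(e-ye_1)=P(e)\prod_i(1-a_iy)$ with $a_i\ge0$. Hence
$h(y)=\frac1d\sum_{a_i>0}\int_{1/a_i}^\infty(\tau-y)^{-2}d\tau$. Examples are
$\sigma_k(\lambda+c\,\sigma_1(\lambda)e)$ with $c\ge0$, in particular $\sigma_k$ of the
Ricci tensor, and the product of all sums of $p$ eigenvalues.
\item Weighted geometric means of the functions above, on the intersection of their
cones. Here $h$ is a convex combination of the corresponding functions.
\end{enumerate}

\begin{rem}
For $f=\sigma_1$ the description of all solutions on $M_L$ is due to Schoen \cite{S};
for the monotonicity of the period used there see also \cite{BDL}. Viaclovsky \cite{V}
adapted this example to $\sigma_k$, $k<\frac n2$, and showed that uniqueness fails for
large $L$. The radial solutions of the $\sigma_k$-equation were classified in
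\cite{CHY}, and their linearization was studied in \cite{HLT}, \cite{MS}. For general
$(f,\Gamma)$, existence and compactness on locally conformally flat manifolds were
obtained in \cite{LL}. As far as we know, the number of solutions on $M_L$ and the exact
range of uniqueness have not been determined before even for $\sigma_2$.
\end{rem}

A symmetry theorem of Y.Y.~Li \cite{L} reduces (\ref{main}) to an ODE. We write this ODE
as a planar system in which $f$ enters only through $h$, and we prove that its period
function is increasing. In these variables (\ref{cond}) leads to a monotonicity
condition that goes back to Schaaf \cite{Sch}.

\section{The constant and non-constant solutions of (\ref{main})}

We use the following result \cite[Theorem 1.2]{L}. \emph{Let $(f,\Gamma)$ be as above,
and let $u\in C^2(\mathbb R^n\setminus\{0\})$ be positive. Suppose that
$g=u^{4/(n-2)}|dx|^2$ satisfies $f(\lambda(A_g))=1$, $\lambda(A_g)\in\Gamma$, and that
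$u$ has no positive $C^2$ extension to the origin. Then $u$ is radial.}

Lift a solution $s$ of (\ref{main}) to $\mathbb R\times S^{n-1}$ and put $x=e^t\theta$.
Then $u=e^{(n-2)(s-t)/2}$ tends to infinity as $x\to0$. Therefore $s=s(t)$ is an
$L$-periodic function of one variable. With $v=s'$ we have
\begin{equation}\label{eig}
\lambda(A_g)=(\mu,\nu,\dots,\nu),\qquad \nu=\frac{1-v^2}2\,e^{-2s},\qquad
\mu=-e^{-2s}v'-\nu .
\end{equation}
At the points where $v$ is maximal or minimal, $\mu=-\nu$. Since
$\Gamma\subset\Gamma_1$, there we have $(n-2)\nu>0$. This shows that $|v|<1$ and
$\nu>0$ everywhere, and that $e-2e_1\in\Gamma$. In particular, \emph{there are no
solutions if $y_*\le2$}. From now on $y_*>2$.

Define $y=1-\mu/\nu$. Then $y<y_*$, and (\ref{main}) reads $\nu\rho(y)=1$. Hence
$y\in C^1$ and $\nu'/\nu=h(y)y'$. On the other hand, (\ref{eig}) gives
$\nu'=v(\mu-\nu)=-yv\nu$. We arrive at the system
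\begin{equation}\label{sys}
y'=-\varphi(y)\,v,\qquad v'=\tfrac12(y-2)(1-v^2),\qquad\text{where}\quad
\varphi(y)=\frac y{h(y)}.
\end{equation}
The line $y=0$ is invariant, and $y=2$ at some point, so $y>0$. Conversely, for any
solution of (\ref{sys}) in the rectangle $(0,y_*)\times(-1,1)$ the formula
\begin{equation}\label{s}
e^{2s}=\tfrac12(1-v^2)\rho(y)
\end{equation}
defines a function with $s'=v$, $\nu=1/\rho(y)$ and $\mu=(1-y)\nu$, that is, a solution
of (\ref{main}) on the cylinder. The functions $s$ and $(y,v)$ determine each other and
have the same periods.

System (\ref{sys}) has the first integral
\begin{equation}\label{int}
F(y)-\log(1-v^2)=E,\qquad F(y)=\int\limits_2^y\frac{z-2}{\varphi(z)}\,dz .
\end{equation}
The function $F$ decreases on $(0,2)$, increases on $(2,y_*)$, and $F''(2)>0$. It tends
to infinity at both ends, because $h(0)>0$ and $\rho(y_*)=0$. Thus $E=0$ gives the
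constant solution, and each $E>0$ gives one closed orbit. On this orbit $y$ varies
between the two roots $y_-(E)<2<y_+(E)$ of the equation $F=E$. Denote by $s_E$ the
corresponding even function (\ref{s}) with $y(0)=y_+(E)$, $v(0)=0$. Its minimal period
is
\begin{equation}\label{T}
T(E)=2\int\limits_{y_-(E)}^{y_+(E)}\frac{dy}{\varphi(y)\sqrt{1-e^{F(y)-E}}}\,.
\end{equation}

\begin{theorem}\label{count}
Let $y_*>2$, let (\ref{cond}) hold, and put $N=\lceil L/T_0\rceil$. Then for every
integer $j$ with $1\le j<N$ there is a unique $E_j>0$ such that $T(E_j)=L/j$. The
solutions of (\ref{main}) are exactly the constant one and the translates of
$s_{E_1},\dots,s_{E_{N-1}}$. These $N$ metrics are pairwise non-isometric. In
particular, the solution is unique if and only if $L\le T_0$.
\end{theorem}

\begin{proof}
We have shown that the non-constant solutions are the translates of those $s_E$ for
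which $L/T(E)$ is an integer. The range of $T$ is described by the next lemma, whose
proof is postponed to Section 3.

\begin{lemma}\label{mono}
For every $(f,\Gamma)$ with $y_*>2$,
\begin{equation}\label{lim}
\lim_{E\downarrow0}T(E)=T_0,\qquad \lim_{E\to\infty}T(E)=\infty .
\end{equation}
If (\ref{cond}) holds, then $T'(E)>0$ for all $E>0$.
\end{lemma}

So $T$ maps $(0,\infty)$ bijectively onto $(T_0,\infty)$. The equation $T(E)=L/j$ has
one root if $j<L/T_0$, and no roots otherwise. Finally, $\mu<\nu$, so the maximum over
$M_L$ of the largest eigenvalue of $A_g$ equals $1/\rho(y_+(E))$, where $y_+(0)=2$. This
isometry invariant is strictly increasing in $E$.
\end{proof}

\begin{rem}
The symmetry argument used only the boundedness of $s$. Therefore the theorem also
describes all solutions on any closed quotient of $\mathbb R\times S^{n-1}$ by
isometries. For instance, the maps $(t,\theta)\mapsto(-t,-\theta)$ and
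$(t,\theta)\mapsto(L-t,-\theta)$ generate a quotient $\mathbb{RP}^n\#\mathbb{RP}^n$.
There $s$ has to be even and $L$-periodic. Exactly two translates of each $s_{E_j}$ are
even, so there are exactly $2N-1$ solutions.
\end{rem}

\section{Proof of Lemma \ref{mono}}

Write $p=y-2$ and introduce the variable $\xi={\rm sign}(p)\sqrt{F(y)}$. The map
$y\mapsto\xi$ is an increasing diffeomorphism of $(0,y_*)$ onto $\mathbb R$. The
functions
$$
R(\xi)=\frac{\xi}{p},\qquad m(z)=\sqrt{\frac z{1-e^{-z}}}
$$
are smooth and positive, with $R(0)=(2\varphi(2))^{-1/2}=\frac12\sqrt{h(2)}$ and
$m(0)=1$. Moreover, $m'(z)>0$ for $z>0$, since $e^z>1+z$. From $\xi^2=F$ we get
$dy/d\xi=2\varphi R$. Substituting this into (\ref{T}), and then setting
$\xi=\sqrt E\sin\alpha$, we obtain
\begin{equation}\label{TR}
T(E)=4\int\limits_{-\sqrt E}^{\sqrt E}\frac{R(\xi)\,d\xi}{\sqrt{1-e^{\xi^2-E}}}
=4\int\limits_{-\pi/2}^{\pi/2}R(\sqrt E\sin\alpha)\,m(E\cos^2\alpha)\,d\alpha .
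\end{equation}
The second integral tends to $4\pi R(0)=T_0$ as $E\downarrow0$. Since $|p|<n$, we have
$R(\xi)\ge|\xi|/n$, and the first integral gives $T(E)\ge4E/n$. This proves (\ref{lim}).

Now assume (\ref{cond}). Then
$$
\psi:=\varphi^{1/3}=\bigl(y\cdot h^{-1/2}\cdot h^{-1/2}\bigr)^{1/3}
$$
is concave on $(0,y_*)$, as the geometric mean of three positive concave functions.

\begin{lemma}
If $\psi$ is concave, then $R$ is convex.
\end{lemma}

\begin{proof}
For $p\ne0$ we have
$$
\frac{dR}{d\xi}=\frac1p-\frac{2F\varphi}{p^3}.
$$
We differentiate this in $y$, using $F'=p/\varphi$ and $\varphi=\psi^3$:
\begin{equation}\label{R2}
\frac d{dy}\,\frac{dR}{d\xi}=-\frac3{p^2}+\frac{2F(3\varphi-p\varphi')}{p^4}
=\frac3{p^4}\Bigl(2F\psi^2(\psi-p\psi')-p^2\Bigr).
\end{equation}
Fix $y$, and let $\ell(z)=\psi(y)+\psi'(y)(z-y)$ be the tangent to $\psi$ at $y$. By
concavity $\ell\ge\psi>0$ on $(0,y_*)$. For either sign of $p$ this gives
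$$
F(y)=\int\limits_2^y\frac{z-2}{\psi(z)^3}\,dz\ \ge\
\int\limits_2^y\frac{z-2}{\ell(z)^3}\,dz=\frac{p^2}{2\,\ell(2)\,\ell(y)^2}\,.
$$
Here $\ell(y)=\psi(y)$ and $\ell(2)=\psi(y)-p\psi'(y)>0$. Hence the right-hand side of
(\ref{R2}) is nonnegative. Since $R$ is smooth at $\xi=0$, it is convex on $\mathbb R$.
\end{proof}

It remains to differentiate (\ref{TR}):
\begin{multline*}
T'(E)=\frac2{\sqrt E}\int\limits_0^{\pi/2}
\bigl[R'(\sqrt E\sin\alpha)-R'(-\sqrt E\sin\alpha)\bigr]\,
m(E\cos^2\alpha)\sin\alpha\,d\alpha\\
+4\int\limits_{-\pi/2}^{\pi/2}R(\sqrt E\sin\alpha)\,m'(E\cos^2\alpha)\cos^2\alpha\,d\alpha .
\end{multline*}
The first term is nonnegative by convexity of $R$, and the second one is positive.
Lemma \ref{mono} is proved.\hfill$\square$

\begin{rem}
In the variables $x=\int dy/\varphi$ and ${\rm artanh}\,v$, system (\ref{sys}) is
Hamiltonian with separated variables. If $\Phi(x)=F(y)$, then concavity of $\psi$ is the
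inequality $5\Phi'''^2\ge3\Phi''\Phi''''$, a non-strict form of Schaaf's condition
\cite{Sch}. The only consequence of (\ref{cond}) that is used in this paper is the
concavity of $\psi$.
\end{rem}

\section{The Morse index of the solutions}

Write (\ref{main}) as $f(\lambda(g_0^{-1}A_g))=e^{2s}$. The variation of $A_g$ in the
direction $w$ is
$$
-\nabla^2w+ds\otimes dw+dw\otimes ds-\langle\nabla s,\nabla w\rangle g_0 .
$$
At a solution, $\partial_1f=h\rho$. By the Euler identity,
$\partial_2f=\dots=\partial_nf=\beta\rho$ with
$$
\beta=\frac{1+(y-1)h}{n-1}>0 .
$$
Using (\ref{s}) and dividing by $\rho$, we find the linearized operator
$$
{\cal J}w=-h\,w_{tt}-\bigl(1+(y-2)h\bigr)v\,w_t-\beta\,\Delta_\theta w-(1-v^2)\,w .
$$
We take $s$ even, so that $y$ is even and $v$ is odd. Then the equation
$(\omega h)'=\omega\,(1+(y-2)h)\,v$ has a positive even periodic solution $\omega(t)$,
and ${\cal J}$ is self-adjoint in $L_2(M_L,\omega\,dt\,d\theta)$. By the Morse index we
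mean the number of negative eigenvalues of ${\cal J}$, counted with multiplicity.

\begin{theorem}
Under the assumptions of Theorem \ref{count}, the solution $s_{E_j}$ has Morse index
$2j-1$, and the kernel of ${\cal J}$ at this solution is spanned by $s_{E_j}'$. The
constant solution has Morse index $2N-1$, and it is degenerate if and only if $L/T_0$ is
an integer.
\end{theorem}

\begin{proof}
Expand in spherical harmonics, and let ${\cal J}_\kappa$ be the operator obtained from
${\cal J}$ by replacing $-\Delta_\theta$ with its eigenvalue $\kappa$.

Let first $\kappa\ge n-1$. As in \cite{MPU}, \cite{MS}, we use the Jacobi fields
generated by the conformal group. A substitution based on (\ref{sys}) shows that
${\cal J}_{n-1}\bigl(e^{\pm t}(1\pm v)\bigr)=0$. The sum $w_0$ of these two functions is
positive and tends to infinity as $|t|\to\infty$. Suppose that $w$ is periodic and
${\cal J}_\kappa w=\varepsilon w$ with $\varepsilon\le0$. Then $q=w/w_0$ tends to zero
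at $\pm\infty$ and satisfies an equation $-hq''+c_1q'+c_0q=0$ with
$c_0=(\kappa-n+1)\beta-\varepsilon\ge0$. By the maximum principle $w=0$. So only
$\kappa=0$ contributes to the index and to the kernel.

For the constant solution ${\cal J}_0=-h(2)\partial_t^2-1$. Its eigenvalues are
$(iT_0/L)^2-1$, $i\in\mathbb Z$, which gives the last assertion.

For $s=s_{E_j}$, the periodic spectrum of ${\cal J}_0$ is the union of its Dirichlet and
Neumann spectra on $[0,L/2]$. The function $v$ satisfies ${\cal J}_0v=0$, vanishes at
both ends, and has $j-1$ interior zeros. Hence zero is a simple Dirichlet eigenvalue,
and $j-1$ Dirichlet eigenvalues are negative.

The function $\zeta=\partial_Es_E|_{E=E_j}$ is even and satisfies ${\cal J}_0\zeta=0$.
At the zeros of $v$ we have $s_E=\frac12\log\frac{\rho(y_\pm(E))}2$. Since $\rho'<0$ and
$\pm y_\pm'>0$, it follows from (\ref{sys}) that $\zeta v'<0$ at these points. By the
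Sturm separation theorem, $\zeta$ has exactly $j$ zeros in $(0,L/2)$. Differentiating
the identity $s_E'(jT(E)/2)=0$ in $E$ and using Lemma \ref{mono}, we get
$$
\zeta\zeta'\big|_{t=L/2}=-\frac j2\,T'(E_j)\,\zeta v'\big|_{t=L/2}>0 .
$$
Thus the Pr\"ufer angle of $\zeta$, which starts from $\frac\pi2$, ends in the interval
$(j\pi,j\pi+\frac\pi2)$. So zero is not a Neumann eigenvalue, and exactly $j$ Neumann
eigenvalues are negative.
\end{proof}

\section{The sharp constant in the Guan--Wang inequality}

Let $0\le l<k<\frac n2$. For conformal metrics $g$ on $M_L$ with
$\lambda(A_g)\in\Gamma_k$ consider the scale invariant quotient
$$
Q(g)=\Bigl(\int\sigma_k(\lambda(A_g))\,dv_g\Bigr)^{\frac1{n-2k}}
\Bigl(\int\sigma_l(\lambda(A_g))\,dv_g\Bigr)^{-\frac1{n-2l}} .
$$
Guan and Wang \cite{GW} proved the following. \emph{On a closed connected oriented
locally conformally flat manifold that carries a metric with
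$\lambda(A_g)\in\Gamma_k$, the infimum of $Q$ over such metrics in its conformal class
is positive and is attained.} For a quantitative form of the $\sigma_k$-inequality see
\cite{P}. The first variation of $\int\sigma_j\,dv_g$ in the direction $w$ equals
$(n-2j)\int\sigma_jw\,dv_g$, see \cite{V}. So every minimizer, after scaling, solves
(\ref{main}) with $f$ given by (\ref{quot}).

Let $T$ be the period function (\ref{T}) for this $f$, see (\ref{T0quot}), and let
$Q_0(L)$ be the value of $Q$ at the product metric on $M_L$. It is explicit, since
$S_j(\lambda(A_{g_0}))=2^{-j}(1-\frac{2j}n)$.

\begin{theorem}
On $M_L$ we have
$$
\min Q=Q_0(\Lambda(L)),\qquad\text{where}\qquad
\Lambda(L)=\frac n2\int\limits_0^\infty e^{-nz/2}\min\{T(z),L\}\,dz .
$$
If $L\le T_0$, then $\Lambda(L)=L$, and the minimizers are the multiples of $g_0$. If
$L>T_0$, then $\Lambda(L)<L$, and the minimizers are the multiples of the translates of
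$e^{2s_{E_1}}g_0$.
\end{theorem}

\begin{proof}
On solutions of (\ref{main}) we have $S_k=S_l$. Hence
$Q(g)=c\,(\int S_l\,dv_g)^\gamma$, where $\gamma=\frac1{n-2k}-\frac1{n-2l}>0$ and
$c=c(n,k,l)>0$. So we have to compare $\int S_l\,dv_g$ for the solutions listed in
Theorem \ref{count}. Put
$$
I(E)=\int\limits_0^{T(E)}e^{ns_E}S_l\,dt,
$$
and let $b>0$ be the value of $e^{ns}S_l$ for the constant solution.

For $s=s(t)$, formula (\ref{eig}) gives
$$
e^{ns}S_j=2^{-j}e^{(n-2j)s}\Bigl(\bigl(1-\tfrac{2j}n\bigr)(1-v^2)^j
-\tfrac{2j}n(1-v^2)^{j-1}v'\Bigr).
$$
Introduce the Lagrangians
$$
{\cal L}_j(s,v)=\frac{2^{-j}}n\,e^{(n-2j)s}\bigl((1-v^2)^j+2j\,vK_j(v)\bigr),\qquad
K_j(v)=\int\limits_0^v(1-u^2)^{j-1}du .
$$
We have $\partial_v{\cal L}_j=\frac{2j}n2^{-j}e^{(n-2j)s}K_j(v)$, and therefore
$$
(n-2j){\cal L}_j-\frac d{dt}\,\partial_v{\cal L}_j=e^{ns}S_j,\qquad
{\cal L}_j-v\,\partial_v{\cal L}_j=\frac{e^{ns}\nu^j}n .
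$$
Since $\partial_s{\cal L}_j=(n-2j){\cal L}_j$, the first identity shows that $s_E$ is an
extremal for ${\cal L}={\cal L}_k-{\cal L}_l$ and that
$\int_0^{T(E)}{\cal L}\,dt=\gamma I(E)$. By the second one, the conserved quantity
${\cal L}-v\,\partial_v{\cal L}$ equals $H=\frac1ne^{ns}(\nu^k-\nu^l)$.

For the constant solution $H={\cal L}=\gamma b$. For $s_E$ we evaluate $H$ at a point
where $y=2$. There $\nu=1/\rho(2)$, and $e^{2s}=\frac12e^{-E}\rho(2)$ by (\ref{s}) and
(\ref{int}). Hence $H=\gamma b\,e^{-nE/2}$.

Now differentiate the action in $E$. At $t=0$ and $t=T(E)$ we have $v=0$, so
$\partial_v{\cal L}=0$ and ${\cal L}=H$ there. We obtain $\gamma I'(E)=H\,T'(E)$. Since
$I(+0)=bT_0$, integration by parts and monotonicity of $T$ give
$$
I(E)=b\Bigl(e^{-nE/2}\,T(E)+\frac n2\int\limits_0^Ee^{-nz/2}\,T(z)\,dz\Bigr)
=b\,\Lambda(T(E)).
$$
Thus for $s_{E_j}$ the integral $\int S_l\,dv_g$ equals $b\,|S^{n-1}|$ times
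$$
j\,\Lambda(L/j)=\frac n2\int\limits_0^\infty e^{-nz/2}\min\{jT(z),L\}\,dz .
$$
For $j=N$ this expression equals $L$, which is the corresponding value for the constant
solution. It is strictly increasing in $j$ for $1\le j\le N$, so the minimum is attained
only at $j=1$. Finally, $Q_0(L)=c\,(b\,|S^{n-1}|\,L)^\gamma$, and the formula for
$\min Q$ follows.
\end{proof}

\section{The case of a general concave function $f$}

Here we drop (\ref{cond}) and assume instead that $f$ is concave in $\Gamma$. One part
of Theorem \ref{count} survives.

\begin{theorem}
Let $f$ be concave and $y_*>2$. If $L\le2\pi/\sqrt{n-2}$, then the constant solution is
the only solution of (\ref{main}). This bound is sharp for $f=\sigma_1$.
\end{theorem}

\begin{proof}
By symmetry and homogeneity $h(0)=\frac1n$, and by concavity
$$
\Bigl(\frac1h\Bigr)'=-1+\frac{\rho\rho''}{\rho'^2}\le-1 .
$$
So $h\ge\widetilde h=\frac1{n-y}$ on $(0,y_*)$, where the tilde marks the quantities
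that correspond to $f=\sigma_1$. Hence $F\ge\widetilde F$, and for every $\xi$ we have
$|p(\xi)|\le|\widetilde p(\xi)|$ and $R(\xi)\ge\widetilde R(\xi)$. By (\ref{TR}) and
Lemma \ref{mono},
$$
T(E)\ge\widetilde T(E)>\widetilde T_0=\frac{2\pi}{\sqrt{n-2}},\qquad E>0 .
$$
Thus no $s_E$ is $L$-periodic. Sharpness follows from Theorem \ref{count}.
\end{proof}

The exact count, however, is lost.

\begin{theorem}
For every $n\ge3$ and $K\ge1$ there is a pair $(f,\Gamma)$ with concave $f$ and $y_*>2$
such that (\ref{main}) has at least $K$ pairwise non-isometric non-constant solutions
for all $L$ sufficiently close to $T_0$, including $L<T_0$.
\end{theorem}

\begin{proof}
Consider the seminorm
$D(\lambda)=\sqrt{\frac n{n-1}}\,\bigl|\lambda-\frac{\sigma_1(\lambda)}ne\bigr|$. It
satisfies $D(e-ye_1)=|y|$, and $D\le\sigma_1$ on $\overline\Gamma_n$. Let $G$ be a
smooth even concave function on $[-3,3]$, equal to $9-x^2$ near $0$ and near $\pm3$. Put
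$$
\Gamma=\{D<3\sigma_1\},\qquad f=\sigma_1\,G(D/\sigma_1).
$$
The function $G\circ D$ is concave, so $f$ is concave as well. It is smooth and positive
in $\Gamma$ and vanishes on $\partial\Gamma$. The coordinate vectors $e_i$ lie in
$\Gamma$, and concavity and homogeneity give $\partial_if\ge f(e_i)>0$. So $(f,\Gamma)$
satisfies our standing assumptions, and
$$
\rho(y)=(n-y)\,G\Bigl(\frac y{n-y}\Bigr),\qquad y_*=\frac{3n}4>2 .
$$

The point $y=2$ corresponds to $x_0=\frac2{n-2}\in(0,3)$. Let $\chi\in C_0^\infty(-1,1)$
be equal to $1$ near zero. For $a\in\mathbb R^{K+1}$ and small $\delta>0$ we take
$$
G(x)=9-x^2+\chi\Bigl(\frac{|x|-x_0}\delta\Bigr)\sum_{j=1}^{K+1}a_j\,(|x|-x_0)^{2j+1}.
$$
The second derivative of the last term is $O(\delta)$, uniformly for bounded $a$. So for
$a$ in any given bounded set, $G$ is concave if $\delta$ is small.

By (\ref{TR}), $T$ is a smooth even function of $\sqrt E$. Hence it has an asymptotic
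expansion $T(E)\sim T_0+\tau_1E+\tau_2E^2+\dots$ as $E\downarrow0$. The coefficients
depend only on the germ of $G$ at $x_0$. They do not depend on $\delta$, and $T_0$ does
not depend on $a$.

Let us add $\Delta$ to one coefficient $a_j$. Then the leading terms of the increments
of $\rho$, $h$, $F$, $R$ and $T$ are, respectively,
$$
\Delta\,p^{2j+1},\qquad \Delta\,p^{2j},\qquad \Delta\,p^{2j+2},\qquad
\Delta\,\xi^{2j},\qquad \Delta\,E^j,
$$
up to nonzero factors that do not depend on $a$. This follows step by step from the
definitions and from (\ref{TR}). Consequently,
$$
\tau_j=C_ja_j+q_j(a_1,\dots,a_{j-1})
$$
with $C_j\ne0$ and continuous $q_j$, and the map $a\mapsto(\tau_1,\dots,\tau_{K+1})$ is
a homeomorphism of $\mathbb R^{K+1}$.

Choose $a^*$ for which $\tau_1=\dots=\tau_K=0$ and $\tau_{K+1}=1$. Fix $\delta$ such
that $G$ is concave for $|a-a^*|\le1$. For $a=a^*$ there is $z_1>0$ with $T(z_1)>T_0$.
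Now perturb $a$ slightly so that $\tau_K<0$, while still $\tau_1=\dots=\tau_{K-1}=0$ and
$T(z_1)>T_0$. Then $T(z_2)<T_0$ for some $z_2\in(0,z_1)$. Next make $\tau_{K-1}$
positive and so small that both inequalities persist, and so on.

After $K$ steps we obtain points $z_1>\dots>z_{K+1}>0$ at which $T-T_0$ has alternating
signs. For $L$ close to $T_0$ the equation $T(E)=L$ therefore has at least $K$ positive
roots. As in Theorem \ref{count}, different roots give non-isometric metrics.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} R.D. Benguria, M.C. Depassier, M. Loss, \emph{Monotonicity of the period
of a nonlinear oscillator}, Nonlinear Anal. \textbf{140} (2016), 61--68.

\bibitem{CHY} S.-Y.A. Chang, Z.-C. Han, P. Yang, \emph{Classification of singular radial
solutions to the $\sigma_k$ Yamabe equation on annular domains}, J. Differential
Equations \textbf{216} (2005), 482--501.

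\bibitem{G} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math.
Mech. \textbf{8} (1959), 957--965.

\bibitem{GW} P. Guan, G. Wang, \emph{Geometric inequalities on locally conformally flat
manifolds}, Duke Math. J. \textbf{124} (2004), 177--212; arXiv:math/0302343.

\bibitem{HLT} Z.-C. Han, Y.Y. Li, E.V. Teixeira, \emph{Asymptotic behavior of solutions
to the $\sigma_k$-Yamabe equation near isolated singularities}, Invent. Math.
\textbf{182} (2010), 635--684.

\bibitem{LL} A. Li, Y.Y. Li, \emph{On some conformally invariant fully nonlinear
equations, II. Liouville, Harnack and Yamabe}, Acta Math. \textbf{195} (2005), 117--154.

\bibitem{L} Y.Y. Li, \emph{Conformally invariant fully nonlinear elliptic equations and
isolated singularities}, J. Funct. Anal. \textbf{233} (2006), 380--425;
arXiv:math/0504597.

\bibitem{MPU} R. Mazzeo, D. Pollack, K. Uhlenbeck, \emph{Moduli spaces of singular
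Yamabe metrics}, J. Amer. Math. Soc. \textbf{9} (1996), 303--344.

\bibitem{MS} L. Mazzieri, A. Segatti, \emph{Constant $\sigma_k$-curvature metrics with
Delaunay type ends}, Adv. Math. \textbf{229} (2012), 3147--3191.

\bibitem{P} J.W. Peteranderl, \emph{The sharp $\sigma_k$-curvature inequality on locally
conformally flat manifolds in quantitative form}, arXiv:2609.13133.

\bibitem{Sch} R. Schaaf, \emph{A class of Hamiltonian systems with increasing periods},
J. Reine Angew. Math. \textbf{363} (1985), 96--109.

\bibitem{S} R. Schoen, \emph{Variational theory for the total scalar curvature
functional for Riemannian metrics and related topics}, in: Topics in Calculus of
Variations, Lecture Notes in Math. \textbf{1365}, Springer, 1989, 120--154.

\bibitem{V} J.A. Viaclovsky, \emph{Conformal geometry, contact geometry, and the
calculus of variations}, Duke Math. J. \textbf{101} (2000), 283--316.

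\end{thebibliography}

\end{document}
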